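\documentclass[12pt]{article}
\usepackage{hyperref,amsfonts,amssymb,amsmath}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\ord{\operatorname{ord}}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title{When does a polynomial exponential sum vanish?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study polynomials $f$ of degree $r$ over $\F_q$, $q=p^e$, such that $\sum_x\psi(f(x))=0$. We assume $p>2\cdot r!$ and put no bound on $e$. We prove that such an $f$ is a permutation composed of linear, power and Dickson polynomials, unless it belongs to an explicit family built from Dickson polynomials of odd degree at least five. This proves Wan's non-vanishing conjecture for every polynomial without such a Dickson factor. It also proves it for all polynomials when $e$ is prime to $\varphi(r)$, or when $r=2^s$ or $3\cdot 2^s$. For the remaining family the conjecture stays open.
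\end{abstract}

\tableofcontents

\section{Introduction}

Let $q=p^e$, let $\psi$ be a nontrivial additive character of $\F_q$, and let $f\in\F_q[x]$ have degree $r\geq1$. The sum
$$S_q(f)=\sum_{x\in\F_q}\psi(f(x))$$
is zero whenever $f$ permutes $\F_q$. For $q=p$ the converse holds. For $e>1$ vanishing says only that $\Tr f:\F_q\to\F_p$ takes all values equally often, which is a much weaker property.

By Lenstra's theorem \cite{cf}, a polynomial with $\gcd(r,q-1)>1$ cannot permute infinitely many extensions of $\F_q$. Wan \cite{w} asked for a description of the polynomials with $S_q(f)=0$, and proposed the following analogue of this theorem.

\medskip
{\bf Wan's conjecture.} {\it If $\gcd(r,q-1)>1$ and $p$ is sufficiently large compared with $r$, then $S_q(f)\neq0$.}
\medskip

The difficulty is that the bound on $p$ must not depend on $e$. Three partial results are announced in \cite{w}: the conjecture holds if $p>r^{4e}$, if $f\in\F_p[x]$, or if the geometric Galois group of $f(x)-t$ is doubly transitive. The last condition forces $f$ to be indecomposable. Here we treat decomposable polynomials as well, for arbitrary $e$, and we do not assume $\gcd(r,q-1)>1$.

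The Dickson polynomials are defined by
$$D_n(U+a/U,\,a)=U^n+a^n/U^n,$$
so that $D_n(x,0)=x^n$ and $D_{mn}(x,a)=D_m(D_n(x,a),a^n)$. We call $h$ a right factor of $f$ if $f=g\circ h$, and a composition factor if $f=g_1\circ h\circ g_2$.

\medskip
{\bf Definition 1.1.} A polynomial over $\F_q$ is {\it elementary} if it is a composition of polynomials of degree one, powers $x^n$ with $\gcd(n,q-1)=1$, and polynomials $D_n(x,a)$ with $a\in\F_q^*$ and $\gcd(n,q^2-1)=1$.
\medskip

Elementary polynomials permute $\F_q$ \cite{lmt}, and their degrees are prime to $q-1$.

\medskip
{\bf Definition 1.2.} A polynomial $f\in\F_q[x]$ is {\it critical} if $f=g\circ D_n(x,a)\circ h$, where $g\in\F_q[x]$ is nonconstant, $h$ is elementary, $a\in\F_q^*$, $n$ is odd, and
$$p\not\equiv\pm1\pmod m\qquad\text{for}\qquad m=\max\big(\gcd(n,q-1),\,\gcd(n,q+1)\big).$$

Our main result, Theorem 4.1, says:

\medskip
{\it If $p>2\cdot r!$ and $f$ is not critical, then $S_q(f)=0$ if and only if $f$ is elementary.}
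\medskip

{\bf Remark 1.1.} This falls short of the full conjecture, because we prove nothing about critical polynomials. Their existence is a strong restriction on $f$, $p$ and $e$; see Corollary 5.1. Our theorem contains the third of the results announced in \cite{w}. It does not contain the first two, and it uses none of them.

\medskip
{\bf Remark 1.2.} Several of our tools come from earlier work. The lower bound in Lemma 2.1.2 is Sperber's \cite{sp}. Reading the first slope from one coefficient of Dwork's splitting function is the method used for generic polynomials in \cite{sz,z,bl}. For $q=p$, the number $\mu$ of that lemma is essentially the invariant of \cite{wsc}. Pakovich and Muzychuk \cite{pm} used Schur rings to study linear relations among the branches of $f^{-1}$, in their solution of the polynomial moment problem. The special role of powers and Dickson polynomials goes back to Fried's work on Schur's conjecture \cite{fr}. What we add is a determination of the cases in which this coefficient can fail to control the sum, and a treatment of those cases.

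\medskip
The paper is organized as follows.

In Section 2 we expand the inverse function of $f$ at infinity in powers of $f^{1/r}$. We show that $S_q(f)\neq0$ as soon as one of the exponents is congruent to $p$ modulo $r$.

In Section 3 we prove that such an exponent exists unless $f$ has a power or a Dickson polynomial as a right factor.

In Section 4 we deal with these right factors and prove the main theorem.

In Section 5 we derive consequences for Wan's conjecture and for sums over extension fields.

In Section 6 we describe the first case which remains open.

\section{Reformulation of the problem in terms of the inverse function}

Throughout, $p>r$ and ${\bf k}=\overline{\F}_q$. We fix an embedding of the roots of unity into $\overline{\Q}_p$ and normalize the valuation by $\ord p=1$. The symbol $[x^n]F$ denotes the coefficient of $x^n$ in $F$.

\subsection{Dwork's expansion}

Let $E(y)=\exp\big(\sum_{i\geq0}y^{p^i}/p^i\big)\in\Z_p[[y]]$ be the Artin--Hasse series. Let $\gamma$ be a zero of $\sum y^{p^i}/p^i$ with $\ord\gamma=1/(p-1)$. Then $E(\gamma)$ is a primitive $p$-th root of unity. Replacing $f$ by $cf+c'$ affects neither Definition 1.1 nor Definition 1.2, so we may take $\psi(x)=E(\gamma)^{\Tr x}$. In this subsection we also assume $f(0)=0$, and write $f=\sum_{j=1}^ra_jx^j$.

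A hat denotes the Teichm\"uller lift, and $\sigma$ is the Frobenius automorphism fixing $\gamma$. Put
$$F(x)=\prod_{j=1}^rE(\gamma\hat a_jx^j)=\sum_{n\geq0}F_nx^n,\qquad F_n=0\ \text{ for }n<0.$$
Then $F_0=1$ and
\begin{equation}\label{bound}
\ord F_n\geq\frac{n}{r(p-1)}.
\end{equation}
Dwork's splitting formula \cite{dw} states that $\psi(f(x))=\prod_{s=0}^{e-1}F^{\sigma^s}(\hat x^{p^s})$ for $x\in\F_q$.

\medskip
{\bf Lemma 2.1.1.} We have
\begin{equation}\label{trace}
S_q(f)=q+(q-1)\sum_{(i_s)}\ \prod_{s=0}^{e-1}\sigma^s\big(F_{pi_{s+1}-i_s}\big),
\end{equation}
where the sum is over sequences of positive integers $i_s$ indexed by $s\in\Z/e$.

{\bf Proof.} The point $x=0$ contributes $1$. The remaining points contribute $(q-1)\sum\prod_s\sigma^s(F_{n_s})$, the sum being over tuples $n_s\geq0$ with $\sum n_sp^s\equiv0\pmod{q-1}$. The zero tuple contributes $q-1$. The other tuples are parametrized by the positive integers
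$$i_s=\frac1{q-1}\sum_{l=0}^{e-1}n_{s+l}\,p^l,$$
which satisfy $n_s=pi_{s+1}-i_s$. $\square$

\medskip
{\bf Lemma 2.1.2.} One always has $\ord S_q(f)\geq e/r$. Let $r\geq2$, and let $\mu$ be the least $m\geq1$ with $[x^{p-1}]f^m\neq0$. If $\mu$ exists and $\frac{\mu}{p-1}<\frac3{2r}$, then
$$\ord S_q(f)=\frac{e\mu}{p-1}.$$

{\bf Proof.} By (\ref{bound}), the term of (\ref{trace}) indexed by $(i_s)$ has valuation at least $\frac1r\sum i_s\geq e/r$. This gives the first statement.

The series $E(y)$ and $\exp y$ agree modulo $y^p$. Hence, with $\hat f=\sum\hat a_jx^j$,
$$F_{p-1}=\sum_{m=1}^{p-1}\frac{\gamma^m}{m!}\,[x^{p-1}]\hat f^{\,m}.$$
The terms with $m<\mu$ are divisible by $p$, and $\mu<p-1$. Therefore $\ord F_{p-1}=\mu/(p-1)$. Write this number as $\frac1r+\delta$, where $0\leq\delta<\frac1{2r}$.

The sequence $(1,\dots,1)$ gives a term of valuation $e(\frac1r+\delta)$. Consider a sequence with exactly $\nu\geq1$ entries larger than one. At least $e-2\nu$ of the pairs $(i_s,i_{s+1})$ are equal to $(1,1)$. For each such pair the valuation of the corresponding factor exceeds the bound (\ref{bound}) by $\delta$. So the valuation of the term is at least
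$$\frac{e+\nu}{r}+(e-2\nu)\delta=e\Big(\frac1r+\delta\Big)+\nu\Big(\frac1r-2\delta\Big)>e\Big(\frac1r+\delta\Big).$$
Finally, $\ord q=e>e(\frac1r+\delta)$. Thus a single term dominates the right-hand side of (\ref{trace}). $\square$

\subsection{The expansion at infinity}

Let $f\in{\bf k}[x]$ have degree $r\geq2$ and leading coefficient $c$. There is a unique series $w=x+O(1)$ in ${\bf k}((1/x))$ with $w^r=f/c$. Its inverse has the form
$$x=\xi(w)=w+\sum_{n\geq0}\beta_nw^{-n}.$$
If $f\in\F_q[x]$, then all $\beta_n$ lie in $\F_q$.

\medskip
{\bf Definition 2.2.1.} A class $j\in\Z/r$ is {\it present} in $f$ if $\xi$ has a nonzero term whose exponent is congruent to $j$. Otherwise it is {\it missing}.
\medskip

The class $1$ is always present. Adding a constant to $f$ multiplies $w$ by a power series in $w^{-r}$ with constant term one, so it does not change the set of present classes.

Fix a primitive $r$-th root of unity $\zeta\in{\bf k}$ and put $t=w^r$. The roots of $f(X)=ct$ are
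$$x_l=\xi(\zeta^lw),\qquad l\in\Z/r.$$
They generate a Galois extension $L\subset{\bf k}((1/w))$ of ${\bf k}(t)$. We regard its Galois group $G$ as a group of permutations of $\Z/r$, and call it the group of $f$. Let $P$ be the place of $L$ given by the expansion in $1/w$. Its inertia group is generated by $w\mapsto\zeta w$, and consists of the translations of $\Z/r$. The element
\begin{equation}\label{y}
y_j=\sum_{l}\zeta^{-jl}x_l\in L
\end{equation}
is $r$ times the sum of the terms of $\xi$ with exponent congruent to $j$. Hence $j$ is present if and only if $y_j\neq0$.

\medskip
{\bf Lemma 2.2.1.} If a class $j\neq1$ is present, then $\beta_n\neq0$ for some $n\leq(r-1)!$ with $-n\equiv j\pmod r$.

{\bf Proof.} The $x_l$ are integral over ${\bf k}[t]$. There are $|G|/r\leq(r-1)!$ places over $t=\infty$, all conjugate to $P$, and each $x_l$ has a simple pole at each of them. So $y_j$ has at most $(r-1)!$ poles, counted with multiplicity. Therefore its order of vanishing at $P$ is at most $(r-1)!$. $\square$

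\medskip
{\bf Proposition 2.2.1.} Let $f\in\F_q[x]$ have degree $r\geq2$, and let $p>2\cdot r!$. If the class of $p$ is present in $f$, then
$$\frac er\leq\ord S_q(f)\leq\frac er+\frac e{r^2}.$$
In particular, $S_q(f)\neq0$.

{\bf Proof.} We may assume $f(0)=0$. If $p\equiv1\pmod r$, then $\mu=(p-1)/r$ and Lemma 2.1.2 applies.

Otherwise $r\geq3$. Lemma 2.2.1 gives $n$ with $1\leq n\leq(r-1)!$ such that $\beta_n\neq0$ and $m=(p+n)/r$ is an integer. In characteristic $p$ we have $w^p=x^p+O(1)$. Since $n<p-1$, it follows that
$$c^{-m}[x^{p-1}]f^m=[x^{p-1}]\,w^pw^n=[x^{-1}]\,w^n=[w^{-1}]\,w^n\xi'(w)=-n\beta_n\neq0.$$
The third equality is the invariance of the residue of $w^ndx$. Hence $\mu\leq m$, and
$$\frac{\mu}{p-1}\leq\frac1r\Big(1+\frac{n+1}{p-1}\Big)\leq\frac1r+\frac1{r^2}<\frac3{2r}.$$
Now apply Lemma 2.1.2. $\square$

\section{Polynomials with a missing class}

\subsection{Two lemmas on Dickson polynomials}

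{\bf Lemma 3.1.1.} Let $f=g\circ D_n(x+b,a)$ over ${\bf k}$, where either $n\geq3$, or $n=2$ and $a=0$. Then
$$\xi(w)=w-b+aw^{-1}+O(w^{1-n}).$$
In particular, all right factors of this form with $n\geq3$ have the same $a$ and $b$. If $f\in\F_q[x]$, then $a,b\in\F_q$ and $g\in\F_q[x]$.

{\bf Proof.} Write $x+b=U+a/U$ with $U=x+O(1)$. Then
$$f=g(U^n+a^nU^{-n})=c\,U^r\big(1+O(U^{-n})\big),$$
so $U=w+O(w^{1-n})$. This gives the expansion. It shows that $b=-\beta_0$, and that $a=\beta_1$ if $n\geq3$. The polynomial $g$ is uniquely determined by $f,n,a,b$, so it is defined over $\F_q$ when they are. $\square$

\medskip
{\bf Lemma 3.1.2.} Let $h\in{\bf k}[x]$ have degree $n$ with $3\leq n<p$. Suppose that the translations form a normal subgroup of the group of $h$, so that this group is $\Z/n\rtimes K$ with $K\subset(\Z/n)^*$. Then $h=cD_n(x+b,a)+c'$, where either $a=0$ and $K=\{1\}$, or $a\neq0$ and $K=\{\pm1\}$.

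{\bf Proof.} We use the notation of Section 2.2 for $h$. The places over $t=\infty$ are the $|K|$ images of $P$ under $K$. An element $\kappa\in K$ sends $y_1$ to $y_{\kappa^{-1}}$. Among the $y_j$, only $y_1$ has a pole at $P$, and this pole is simple. Hence $y=y_1$ has a single simple pole on $L$, and $L={\bf k}(y)$.

A generator of the translation group acts by $y\mapsto\zeta y$. This group is normal, so it is the inertia group of every place over $t=\infty$. These places are therefore among the fixed points $y=\infty$ and $y=0$, and $|K|\leq2$. The functions $x_0$ and $t$ have poles of orders $1$ and $n$ at these places and no other poles. Moreover, $t$ is invariant under $y\mapsto\zeta y$. For a suitable multiple $U$ of $y$ we obtain
$$x_0+b=U+a/U,\qquad t=AU^n+B+A'U^{-n},$$
where $a=A'=0$ if $|K|=1$, and $a\neq0$ if $|K|=2$.

In the first case we are done. In the second case $t$, being a polynomial in $x_0$, is invariant under $U\mapsto a/U$. Thus $A'=Aa^n$ and $t=AD_n(x_0+b,a)+B$. The involution $U\mapsto a/U$ generates $K$ and conjugates each translation to its inverse. So $K=\{\pm1\}$. $\square$

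\subsection{Schur rings}

A {\it Schur ring} over a finite cyclic group is a space of complex functions on the group which contains $\delta_0$ and $1$ and is closed under pointwise multiplication, convolution and reflection. It consists of the functions that are constant on the parts of a partition. These parts are called its {\it basic sets}. The Fourier transform of a Schur ring is again a Schur ring, since the transform interchanges the two products.

We need two standard facts \cite[Chapter IV]{wi}. The {\it radical} $\{l:\ X+l=X\}$ of a basic set $X$ is a union of basic sets. If a subgroup is a union of basic sets, then the images of the basic sets in the quotient are the basic sets of a Schur ring.

An automorphism of a Schur ring is a permutation of the group which preserves the relation $l'-l\in X$ for every basic set $X$. The ring is {\it normal} if the translations form a normal subgroup of its automorphism group. We use the following form of the Leung--Man structure theory \cite{lm}, due to Evdokimov and Ponomarenko \cite{ep} (see also \cite[Section 4]{ep2}).

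\medskip
{\bf Theorem 3.2.1} (Evdokimov--Ponomarenko){\bf .} Consider a Schur ring over a finite cyclic group in which a basic set containing a generator has trivial radical. Then there are a decomposition of the group as $C_0\times C_1\times\dots\times C_s$ and a subgroup $K\subset\operatorname{Aut}C_0$ with the following properties.

{\bf 1.} The basic sets are the products $X_0\times\dots\times X_s$, where $X_0$ is a $K$-orbit and $X_i$ is $\{0\}$ or $C_i\setminus\{0\}$ for $i\geq1$.

{\bf 2.} The Schur ring over $C_0$ whose basic sets are the $K$-orbits is normal.

Here $C_0$ may be trivial and $s$ may be zero.

\medskip
{\bf Proposition 3.2.1.} Let $f\in{\bf k}[x]$ have degree $r$ with $2\leq r<p$, and suppose that a class $u\in(\Z/r)^*$ is missing in $f$. Then $f$ has a right factor $D_n(x+b,a)$ with $n\geq3$ such that either $a=0$ and $u\not\equiv1\pmod n$, or $a\neq0$ and $u\not\equiv\pm1\pmod n$.

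{\bf Proof.} Let $G_0\subset G$ be the stabilizer of $0$. Let $\mathcal S$ be the space of complex functions on $\Z/r$ which are constant on $G_0$-orbits. Since $G$ contains the translations, the $G$-endomorphisms of $\C^{\Z/r}$ are exactly the convolutions with elements of $\mathcal S$. So $\mathcal S$ is a Schur ring. Let $\mathcal S^*$ be its Fourier transform.

Convolution with $\phi$ multiplies the vector $v_j=\sum_l\zeta^{-jl}\delta_l$ by $\hat\phi(j)=\sum_l\phi(l)\zeta^{jl}$. Here we identify the $r$-th roots of unity in $\C$ and in ${\bf k}$. Hence the irreducible submodules of $\C^{\Z/r}$ are spanned by the sets $\{v_j:j\in X\}$, where $X$ runs over the basic sets of $\mathcal S^*$. As $p$ does not divide $|G|$, the same sets span the irreducible submodules of ${\bf k}^{\Z/r}$.

Let $\Sigma$ be the basic set of $\mathcal S^*$ containing $1$. The map $\delta_l\mapsto x_l$ is $G$-equivariant and sends $v_j$ to $y_j$. Since $y_1\neq0$, it is injective on the irreducible submodule corresponding to $\Sigma$. Thus every class in $\Sigma$ is present, and $u\notin\Sigma$.

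Apply Theorem 3.2.1 to the quotient of $\mathcal S^*$ by the radical of $\Sigma$. The factor $C_0$ is a quotient $\Z/n$ of $\Z/r$, and $K\subset(\Z/n)^*$. The images in $\Z/n$ of the basic sets of $\mathcal S^*$ are the $K$-orbits, and $\Sigma$ is the full preimage of
$$K\times(C_1\setminus\{0\})\times\dots\times(C_s\setminus\{0\}).$$
The generator $u$ has nonzero image in each $C_i$, $i\geq1$. Consequently
\begin{equation}\label{notK}
u\bmod n\notin K,
\end{equation}
and in particular $n\geq3$.

Let $B\subset\Z/r$ be the subgroup of order $n$, identified with $\Z/n$. If $\phi$ is supported on $B$, then $\hat\phi(j)$ depends only on $j\bmod n$. Such a $\phi$ belongs to $\mathcal S$ if and only if $\hat\phi$ is constant on the basic sets of $\mathcal S^*$. This means that $\hat\phi$, and hence $\phi$, is $K$-invariant. It follows that $B$ is stable under $G_0$, and that the $G_0$-orbits in $B$ are the $K$-orbits.

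The stabilizer of the set $B$ in $G$ therefore contains $G_0$ with index $n$. It acts on $B$ by automorphisms of the normal Schur ring in Theorem 3.2.1. So its image in the symmetric group of $B$ is $\Z/n\rtimes K$.

The fixed field of this stabilizer lies between ${\bf k}(t)$ and ${\bf k}(x_0)$. By L\"uroth's theorem and total ramification at infinity, it equals ${\bf k}(h(x_0))$ for a right factor $h$ of $f$ of degree $n$. The conjugates of $x_0$ over this field are the $x_l$ with $l\in B$, and the inertia group at infinity acts on them by translations. Thus the group of $h$ is $\Z/n\rtimes K$. Lemma 3.1.2 and (\ref{notK}) finish the proof. $\square$

\section{Classification of polynomials with vanishing sum}

We first treat the two kinds of right factors which occur in Proposition 3.2.1. The first lemma is the congruence argument mentioned for monomials in \cite{w}.

\medskip
{\bf Lemma 4.1.} If $f=g((x+b)^\ell)$ over $\F_q$, where $\ell$ is a prime dividing $q-1$, then $S_q(f)\neq0$.

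{\bf Proof.} Suppose $S_q(f)=0$. The $p$-th cyclotomic polynomial is irreducible, so every fiber of $\Tr f:\F_q\to\F_p$ has $q/p$ elements. The $\ell$-th roots of unity act on $\F_q$ by multiplying $x+b$, and they preserve the fibers. On a fiber not containing $-b$ the action is free. Hence $\ell$ divides $q/p$, which is impossible. $\square$

\medskip
{\bf Lemma 4.2.} Let $n$ be odd, $a\in\F_q^*$ and $g\in\F_q[x]$. For a divisor $m$ of $n$ put $f_m=g\circ D_m(x,a^{n/m})$. Let $n_+=\gcd(n,q-1)$ and $n_-=\gcd(n,q+1)$. Then
\begin{equation}\label{four}
S_q(f_n)=S_q(f_{n_+})+S_q(f_{n_-})-S_q(f_1).
\end{equation}

{\bf Proof.} For $c\in\F_q^*$, the map $V\mapsto V+c/V$ from the disjoint union of $\F_q^*$ and $\{V\in\F_{q^2}:V^{q+1}=c\}$ to $\F_q$ is exactly two-to-one. Fix $U_0\in\F_{q^2}$ with $U_0^{q+1}=a$, and put $\Psi(Z)=\psi(g(Z+a^n/Z))$. Taking $c=a^{n/m}$ we get $2S_q(f_m)=A_m+B_m$, where
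$$A_m=\sum_{V\in\F_q^*}\Psi(V^m),\qquad B_m=\sum_{\varepsilon^{q+1}=1}\Psi(U_0^n\varepsilon^m).$$
The sum $A_m$ depends only on $\gcd(m,q-1)$, and $B_m$ depends only on $\gcd(m,q+1)$. Since $n$ is odd, $n_+$ is prime to $q+1$ and $n_-$ is prime to $q-1$. Therefore
$$A_n=A_{n_+},\qquad A_{n_-}=A_1,\qquad B_n=B_{n_-},\qquad B_{n_+}=B_1,$$
and (\ref{four}) follows. $\square$

\medskip
{\bf Theorem 4.1.} Let $f\in\F_q[x]$ have degree $r\geq1$, and let $p>2\cdot r!$. If $S_q(f)=0$, then $f$ is elementary or critical.

{\bf Proof.} We use induction on $r$, the case $r=1$ being clear. Let $r\geq2$.

If $f=g\circ h$ over $\F_q$ with $h$ elementary of degree greater than one, then $S_q(g)=S_q(f)=0$. By induction $g$ is elementary or critical, and then so is $f$. We may therefore assume that $f$ has no such right factor.

{\it Step 1: $f$ has no right factor $(x+b)^k$ with $k\geq2$.} Otherwise it has one of prime degree $\ell$, which is defined over $\F_q$ by Lemma 3.1.1. If $\ell$ divides $q-1$, we contradict Lemma 4.1. If not, this factor is elementary, contrary to our assumption.

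{\it Step 2: the maximal Dickson right factor.} By Proposition 2.2.1 the class of $p$ is missing in $f$. By Proposition 3.2.1 and Step 1, $f$ has a right factor $D_k(x+b,a)$ with $k\geq3$ and $a\neq0$. We have $a,b\in\F_q$ by Lemma 3.1.1, and after a translation we may take $b=0$.

Let $n$ be the greatest common divisor of the exponents occurring in the Laurent polynomial $f(U+a/U)$. It is a multiple of $k$. This Laurent polynomial depends only on $U^n$ and is invariant under $U\mapsto a/U$. Hence $f=g\circ D_n(x,a)$ with $g\in\F_q[x]$. The number $n$ is odd, since otherwise $x^2$ would be a right factor of $f$.

Use the notation of Lemma 4.2, so that $f=f_n$. Let $m$ be the larger and $m'$ the smaller of $n_+,n_-$. If $m=1$, then $D_n(x,a)$ is elementary, which has been excluded. So $m\geq3$, and $m'<m$ because $n_+$ and $n_-$ are coprime. If $p\not\equiv\pm1\pmod m$, then $f$ is critical. It remains to derive a contradiction from
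\begin{equation}\label{pm}
p\equiv\pm1\pmod m.
\end{equation}

{\it Step 3: the class of $p$ is present in $f_m$.} Suppose it is missing. Proposition 3.2.1 gives a right factor $D_{k'}(x+b',a')$ of $f_m$ with $k'\geq3$. But $D_m(x,a^{n/m})$ is also a right factor, so $b'=0$ and $a'=a^{n/m}\neq0$ by Lemma 3.1.1. The proposition then says that $p\not\equiv\pm1\pmod{k'}$.

On the other hand, $k'$ divides all the exponents of
$$f_m(V+a'/V)=g(V^m+a^nV^{-m}).$$
These are the exponents of $f(U+a/U)$ multiplied by $m/n$, so their greatest common divisor is $m$. Thus $k'$ divides $m$, which contradicts (\ref{pm}).

{\it Step 4: comparison of valuations.} Let $d=\deg g$. Proposition 2.2.1 applies to $f_m$, which has degree $dm\leq r$. It gives
$$\ord S_q(f_m)\leq\frac e{dm}\Big(1+\frac1{dm}\Big)<\frac e{dm}\Big(1+\frac1{m'}\Big)\leq\frac e{dm'}.$$
By Lemma 2.1.2, both $S_q(f_{m'})$ and $S_q(f_1)$ have valuation at least $e/(dm')$. So one term on the right-hand side of (\ref{four}) has strictly smaller valuation than the other two. Hence $S_q(f)\neq0$, a contradiction. $\square$

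\section{Consequences and examples}

{\bf Corollary 5.1.} Let $f\in\F_q[x]$ have degree $r$, let $q=p^e$ and $p>2\cdot r!$. Assume that at least one of the following conditions holds.

{\bf a)} $f$ has no composition factor $D_m(x,a)$ with $a\neq0$ and $m\geq5$ odd.

{\bf b)} $e$ is prime to $\varphi(m)/2$ for every odd divisor $m\geq5$ of $r$.

{\bf c)} $p\equiv\pm1$ modulo the odd part of $r$.

Then $S_q(f)=0$ if and only if $f$ permutes $\F_q$, and this happens if and only if $f$ is elementary. In particular, $S_q(f)\neq0$ whenever $\gcd(r,q-1)>1$.

{\bf Proof.} Suppose that $f$ is critical, with $m$ as in Definition 1.2. Then $m$ is an odd divisor of $r$, and $m\geq5$ because $p\not\equiv\pm1\pmod m$. Also $D_m(x,a^{n/m})$ is a composition factor of $f$. Since $q\equiv\pm1\pmod m$, the order of $p$ in $(\Z/m)^*/\{\pm1\}$ is greater than one and divides both $e$ and $\varphi(m)/2$. So all three conditions fail.

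Hence $f$ is not critical, and Theorem 4.1 shows that $S_q(f)=0$ forces $f$ to be elementary. An elementary polynomial is a permutation, and a permutation has vanishing sum. $\square$

\medskip
{\bf Example 5.1.} If $r=2^s$ or $r=3\cdot2^s$, condition {\bf b)} is empty, so Wan's conjecture holds in full for these degrees. For $s\geq1$ and $p>2\cdot r!$, no polynomial of degree $r$ has vanishing sum over any finite field of characteristic $p$.

\medskip
{\bf Example 5.2.} For an arbitrary degree $r$, condition {\bf b)} holds whenever $e$ is prime to $\varphi(r)$. This includes every prime $e>r$. For $r=5,10,15,17,20$ it holds for every odd $e$.
\medskip

Wan also asks in \cite{w} for which $N$ the sum of a fixed polynomial over $\F_{q^N}$ vanishes. This is the Skolem problem for the linear recurrence sequence $S_{q^N}(f)$. Under condition {\bf a)} the answer is explicit.

\medskip
{\bf Corollary 5.2.} Let $f\in\F_q[x]$ have degree $r$, let $p>2\cdot r!$, and assume that {\bf a)} holds over ${\bf k}$. If $f$ is a composition of powers and polynomials of degree one over ${\bf k}$, then $S_{q^N}(f)=0$ exactly when $\gcd(r,q^N-1)=1$. Otherwise $S_{q^N}(f)\neq0$ for all $N\geq1$.

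{\bf Proof.} If $S_{q^N}(f)=0$, then $f$ is elementary over $\F_{q^N}$ by Corollary 5.1, and so $\gcd(r,q^N-1)=1$. A factor $D_n(x,a)$ with $a\neq0$ and $n>1$ in an elementary polynomial has $n$ prime to $6$. Such factors are excluded by {\bf a)}, so only powers and polynomials of degree one occur.

Conversely, a decomposition of this kind over ${\bf k}$ descends to $\F_q$, by Lemma 3.1.1 applied repeatedly. If $\gcd(r,q^N-1)=1$, each of its factors permutes $\F_{q^N}$. $\square$

\section{Open questions}

{\bf 1.} The simplest critical polynomials are $f=\lambda D_5(x,1)$, with $p\equiv\pm2$ and $q\equiv1\pmod5$. Let $\chi$ be a character of $\F_q^*$ of order five, and put
$$K_j=\sum_{U\in\F_q^*}\chi^j(U)\,\psi\big(\lambda(U+U^{-1})\big).$$
The computation in Lemma 4.2 gives $S_q(f)=K_1+K_2$. These two twisted Kloosterman sums are exchanged by the automorphism which raises fifth roots of unity to the $p$-th power and fixes $p$-th roots of unity. Hence $\ord K_1=\ord K_2$, and the argument by a dominant term does not apply. Is it true that $K_1\neq-K_2$ for all large $p$, all such $q$ and all $\lambda\in\F_q^*$? This is the first case of Wan's conjecture not covered here.

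\medskip
{\bf 2.} The factorial in the bound $p>2\cdot r!$ comes from Lemma 2.2.1. If $(r-1)!$ could be replaced there by a polynomial in $r$, then Theorem 4.1 would hold with a polynomial bound on $p$. Is such an estimate true?

\end{document}
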